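# A short proof of the semigroup version of Sarason's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Daskalogiannis characterized the holomorphic semigroups that can replace the rotations in Sarason's description of $VMOA$, and in its analogue for the little Bloch space. We give a short elementary proof of their theorem that treats both spaces at once. Sufficiency follows from one application of the Poisson formula. Necessity follows by averaging along the flow, applying Baire's theorem, and integrating $dz/G$ along a hyperbolic geodesic.

## 1. Introduction

Let $m$ and $\sigma$ be normalized Lebesgue measure on the unit disc $\mathbb D$ and the unit circle $\mathbb T$. Put
$$
\phi_a(z)=\frac{a-z}{1-\bar az},\qquad L(z)=\log\frac e{1-|z|^2},\qquad I_a(u)=\int_{\mathbb D}|u|^2(1-|\phi_a|^2)\,dm .
$$
The Bloch space $\mathcal B$ and the space $BMOA$ consist of the holomorphic functions on $\mathbb D$ with finite norm
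$$
\|f\|_{\mathcal B}=|f(0)|+\sup_{a\in\mathbb D}(1-|a|^2)|f'(a)|,\qquad \|f\|_{BMOA}=|f(0)|+\sup_{a\in\mathbb D}I_a(f')^{1/2}.
$$
Their closed subspaces $\mathcal B_0$ and $VMOA$ are defined by requiring the quantity under the supremum to tend to $0$ as $|a|\to1$. They are the closures of the polynomials. We write $(X,X_0)$ for either $(\mathcal B,\mathcal B_0)$ or $(BMOA,VMOA)$.

Throughout, $(\varphi_t)_{t\ge0}$ is a continuous semigroup of holomorphic self-maps of $\mathbb D$ with generator $G\not\equiv0$. By Berkson and Porta [2],
$$
\partial_t\varphi_t=G\circ\varphi_t=G\varphi_t',\qquad G(z)=(z-\tau)(\bar\tau z-1)p(z), \tag{1}
$$
where $|\tau|\le1$ and $p$ is holomorphic with $\operatorname{Re}p\ge0$. Since $p\not\equiv0$, it has no zeros. The semigroup is *elliptic* if $|\tau|<1$. Let
$$
[\varphi_t,X]=\{f\in X:\ \|f\circ\varphi_t-f\|_X\to0\text{ as }t\to0^+\}.
$$

**Theorem 1** (Chalmoukis–Daskalogiannis [5]). *The following are equivalent.*

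- **(a)** $[\varphi_t,\mathcal B]=\mathcal B_0$.
- **(b)** $[\varphi_t,BMOA]=VMOA$.
- **(c)** *The semigroup is elliptic and* $\displaystyle\lim_{|z|\to1}\frac{1-|z|^2}{G(z)}\log\frac1{1-|z|^2}=0$.
- **(d)** *The semigroup is elliptic and* $\displaystyle\lim_{|a|\to1}L(a)^2\,I_a\Big(\frac{z-\tau}{G}\Big)=0$.

Condition (d) is displayed in the arXiv version of [5] without the factor $z-\tau$. The integral then diverges at the pole of $1/G$, and the proof there uses the form stated here. Deleting a small disc about $\tau$ from the integral gives the same condition, because a compact set contributes only $O((1-|a|^2)L(a)^2)$ to the expression in (d).

### Previous work

Sarason [10] proved (b) for rotations. Blasco et al. [3, 4] proved that every semigroup satisfies
$$
X_0\subseteq[\varphi_t,X]. \tag{2}
$$
They also proved (c)⇒(a) and (d)⇒(b), and the converses under the additional assumption that the corresponding upper limit is finite.

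The full theorem was proved in [5]. Besides those results, that proof uses:

- a description of $[\varphi_t,X]$ by Volterra operators, with the criteria for their boundedness, compactness and weak compactness;
- a recursive construction from logarithmic building blocks, in one version for each space;
- a weighted form of Pommerenke's theorem on univalent Bloch functions, for (c)⇒(d);
- the Koenigs function and the spectral theory of compact operators, to exclude non-elliptic semigroups.

Chalmoukis and Moreno [6] recently extended the characterization to a scale of spaces that includes $Q_s$. They follow the same general scheme, with Volterra operators, estimates for univalent functions and a similar construction. I know of no other proof of Theorem 1.

### What is new

The contribution of this note is a proof of Theorem 1 that uses none of the four ingredients above. It also proves the sufficiency results of [3, 4] instead of quoting them. It relies only on (1), textbook analysis, and the easy inclusion (2), which is reproved in the appendix. The other spaces of [6] are not treated.

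We prove the following dichotomy, which is slightly more precise than Theorem 1.

**Theorem 2.**

1. *If (c) holds, then (d) holds, and every holomorphic $f$ with $Gf'\in\mathcal B$ belongs to $VMOA$.*
2. *If (c) fails, there is a holomorphic $f\notin\mathcal B_0$ such that $\operatorname{Re}f$ and $\operatorname{Re}(Gf')$ are bounded.*

Three ideas are borrowed. Time averages are a standard tool of semigroup theory, and the closely related resolvent is used in [4]. The category argument in Lemma 4 is the one in Saks's proof of the Vitali–Hahn–Saks theorem [9]. A single test function serves for both $BMOA$ and $\mathcal B$ in [1], for the different problem of showing $[\varphi_t,X]\ne X$.

## 2. Theorem 2 implies Theorem 1

Write $f\circ\phi_a=\sum b_nz^n$. A change of variables gives $I_a(f')=\sum_{n\ge1}\frac n{n+1}|b_n|^2$. Keeping only the first term for a lower bound, and using Parseval's identity for an upper bound, we get
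$$
\tfrac12(1-|a|^2)^2|f'(a)|^2\ \le\ I_a(f')\ \le\ 2\|\operatorname{Re}f\|_\infty^2. \tag{3}
$$
In particular $BMOA\subseteq\mathcal B$ continuously, and $VMOA\subseteq\mathcal B_0$.

For holomorphic $g$ and $t>0$, define the time average
$$
A_tg(z)=\frac1t\int_0^t g(\varphi_s(z))\,ds .
$$
By (1) we have $G\cdot(g\circ\varphi_s)'=\partial_s(g\circ\varphi_s)$, so
$$
G\cdot(A_tg)'=\frac{g\circ\varphi_t-g}{t}. \tag{4}
$$

**(c)⇔(d).** One direction is in Theorem 2. For the other, apply the first inequality in (3) to a primitive of $(z-\tau)/G$.

**(c) implies (a) and (b).** Let $g\in[\varphi_t,X]$. The right side of (4) is in $\mathcal B$ by the Schwarz–Pick lemma, so Theorem 2 gives $A_tg\in VMOA\subseteq X_0$. By Minkowski's integral inequality,
$$
\|A_tg-g\|_X\le\sup_{0\le s\le t}\|g\circ\varphi_s-g\|_X\to0\qquad(t\to0^+).
$$
Hence $g\in X_0$. The reverse inclusion is (2).

**If (c) fails, so do (a) and (b).** Take $f$ from part 2 of Theorem 2. The function
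$$
f\circ\varphi_t-f=\int_0^t(Gf')\circ\varphi_s\,ds
$$
has real part $O(t)$ uniformly on $\mathbb D$, and its value at $0$ tends to $0$ with $t$. By (3), $f\in[\varphi_t,BMOA]\subseteq[\varphi_t,\mathcal B]$. But $f\notin\mathcal B_0$, and so also $f\notin VMOA$. ∎

## 3. Proof of Theorem 2, part 1

**Lemma 3.** *Let $q$ be holomorphic on $\mathbb D$ with $\operatorname{Re}q\ge0$, and suppose $(1-|z|^2)L(z)|q(z)|\to0$ as $|z|\to1$. Then*
$$
J(a)=\int_{\mathbb D}\big(L(z)+L(a)\big)^2|q(z)|^2\big(1-|\phi_a(z)|^2\big)\,dm(z)
$$
*is bounded on $\mathbb D$ and tends to $0$ as $|a|\to1$.*

*Proof.* Let $M(r)=\max_{|z|\le r}|q(z)|$. On $|z|\le r$, the function $|q|^2$ has an explicit harmonic majorant:
$$
|q|^2=2(\operatorname{Re}q)^2-\operatorname{Re}(q^2)\le\operatorname{Re}\big(2M(r)q-q^2\big).
$$
The Poisson formula therefore gives
$$
\int_{\mathbb T}|q(r\zeta)|^2\,\frac{1-r^2|a|^2}{|1-r\bar a\zeta|^2}\,d\sigma(\zeta)\le 2M(r)|q(r^2a)|+|q(r^2a)|^2\le3M(r)\,M\big(\min(r,|a|)\big). \tag{5}
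$$

Put $x=1-r^2$, $y=1-|a|^2$, $s=\max(x,y)$ and $\ell(x)=\log(e/x)$. By the hypothesis and the maximum principle,
$$
M(r)=\frac{\varepsilon(x)}{x\ell(x)},\qquad M\big(\min(r,|a|)\big)=\frac{\varepsilon(s)}{s\ell(s)},
$$
where $\varepsilon$ is bounded on $(0,1]$ and tends to $0$ at $0$. We also have
$$
1-|\phi_a(r\zeta)|^2=\frac{xy}{|1-r\bar a\zeta|^2},\qquad 1-r^2|a|^2\ge s,\qquad \ell(x)\ge\ell(s)\ge1 .
$$
So (5) yields, with $C=3\sup\varepsilon$,
$$
\int_{\mathbb T}|q(r\zeta)|^2\big(1-|\phi_a(r\zeta)|^2\big)\,d\sigma(\zeta)\le\frac{C\,y\,\varepsilon(x)}{s^2\ell(s)^2}.
$$
Moreover,
$$
L(r\zeta)+L(a)=2\ell(s)+|\log(x/y)|\le\ell(s)\big(2+|\log(x/y)|\big).
$$
Since $dm=dx\,d\sigma$, the substitution $x=yv$ gives
$$
J(a)\le C\int_0^{1/y}\frac{(2+|\log v|)^2}{\max(1,v)^2}\,\varepsilon(yv)\,dv .
$$
The fraction is integrable on $(0,\infty)$. Hence $J$ is bounded, and $J(a)\to0$ as $y\to0$ by dominated convergence. ∎

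Now assume (c). Since $|\tau|<1$, the quotient $|G/p|=|z-\tau||1-\bar\tau z|$ is bounded above and away from $0$ near $\mathbb T$. Thus Lemma 3 applies to $q=1/p$. Condition (d) follows, because $|(z-\tau)/G|\le|q|/(1-|\tau|)$.

Suppose $Gf'\in\mathcal B$. Bloch functions are $O(L)$, so the holomorphic function $pf'$ is $O(L)$ near $\mathbb T$, and hence on all of $\mathbb D$. That is, $|f'|\le C_1L|q|$ for some constant $C_1$. Then $I_a(f')\le C_1^2J(a)$, so $f\in VMOA$. ∎

## 4. Proof of Theorem 2, part 2

Let $\delta(z,w)=\operatorname{artanh}|\phi_z(w)|$ be the hyperbolic distance. Its length element is $|dz|/(1-|z|^2)$.

**Lemma 4.** *Let $z_n,w_n\in\mathbb D$ and $c_n\ge0$. Suppose that $c_n\big(g(w_n)-g(z_n)\big)\to0$ for every holomorphic $g$ with bounded real part. Then $c_n\delta(z_n,w_n)\to0$.*

*Proof.* Arguing along subsequences, we may assume that $(z_n)$ and $(w_n)$ converge in $\overline{\mathbb D}$.

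Let $K$ be the closed subset of $L^1(\sigma)$ consisting of the functions with values in $[-1,1]$. Up to imaginary constants, the holomorphic functions with $|\operatorname{Re}g|\le1$ are exactly the functions $g(z)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}u(\zeta)\,d\sigma(\zeta)$ with $u\in K$. For these,
$$
c_n\big(g(w_n)-g(z_n)\big)=\int_{\mathbb T}k_nu\,d\sigma=:\Lambda_nu,\qquad k_n(\zeta)=\frac{2\zeta\,c_n(w_n-z_n)}{(\zeta-w_n)(\zeta-z_n)} .
$$
Each $\Lambda_n$ is continuous on $K$, and $\Lambda_n\to0$ pointwise on $K$. We show that the convergence is uniform.

Fix $\epsilon>0$. The closed sets $\{u\in K:|\Lambda_nu|\le\epsilon\text{ for all }n\ge N\}$, $N=1,2,\dots$, cover $K$. By Baire's theorem, one of them contains a ball $\{u\in K:\|u-u_0\|_1<2\rho\}$ with $u_0\in K$ and $\rho>0$.

Let $E$ be the intersection of $\mathbb T$ with a neighbourhood of $\{\lim z_n,\lim w_n\}$ so small that $\sigma(E)<\rho$. For any $v\in K$, both functions $u_0\mathbf 1_{\mathbb T\setminus E}\pm v\mathbf 1_E$ lie in the ball. Subtracting, we get $|\Lambda_n(v\mathbf 1_E)|\le\epsilon$ for $n\ge N$.

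The hypothesis for $g(z)=z$ says that $c_n(w_n-z_n)\to0$. So $k_n\to0$ uniformly on $\mathbb T\setminus E$. Hence $\limsup_n\sup_K|\Lambda_n|\le\epsilon$, which proves uniform convergence.

Finally, let $\psi_n$ be an automorphism of $\mathbb D$ with $\psi_n(z_n)=0$ and $\psi_n(w_n)\ge0$. The function $g_n=\frac{4i}\pi\operatorname{artanh}\psi_n$ satisfies $|\operatorname{Re}g_n|\le1$, so
$$
\tfrac4\pi\,c_n\delta(z_n,w_n)=c_n|g_n(w_n)-g_n(z_n)|\le\sup_K|\Lambda_n|\to0. \qquad ∎
$$

To prove part 2, assume that every holomorphic $f$ with $\operatorname{Re}f$ and $\operatorname{Re}(Gf')$ bounded lies in $\mathcal B_0$. We must deduce (c).

Fix $t=1$ if $|\tau|=1$, and $t=\pi/|G'(\tau)|$ if $|\tau|<1$. In the second case $\tau$ is a simple zero of $G$, by (1). For $z\in\mathbb D\setminus\{\tau\}$ put
$$
D(z)=\frac{1-|z|^2}{|G(z)|},\qquad \Delta(z)=\delta\big(z,\varphi_t(z)\big),\qquad \eta(z)=D(z)\Delta(z).
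$$

**Step 1: averaging.** Let $g$ have bounded real part. By (4), $f=A_tg$ has $\operatorname{Re}f$ and $\operatorname{Re}(Gf')$ bounded. Hence $f\in\mathcal B_0$, which by (4) means that $D(z)\big(g(\varphi_t(z))-g(z)\big)\to0$ as $|z|\to1$. Apply Lemma 4 to any sequence with $|z_n|\to1$, taking $w_n=\varphi_t(z_n)$ and $c_n=D(z_n)$. This gives
$$
\eta(z)\to0\qquad(|z|\to1). \tag{6}
$$

**Step 2: a geodesic inequality.** Let $\Gamma_z$ be the hyperbolic geodesic segment from $z$ to $\varphi_t(z)$. We claim that, whenever $\tau\notin\Gamma_z$,
$$
t\le\Big|\int_{\Gamma_z}\frac{d\zeta}{G(\zeta)}\Big|\le\Delta(z)\max_{\Gamma_z}D. \tag{7}
$$
The second inequality holds because $\Gamma_z$ has hyperbolic length $\Delta(z)$.

For the first, consider the orbit $s\mapsto\varphi_s(z)$, $0\le s\le t$. By uniqueness for the differential equation in (1), it meets no zero of $G$. The integral of $d\zeta/G$ along it equals $t$. If $|\tau|=1$, the integral along $\Gamma_z$ is also $t$, by Cauchy's theorem. If $|\tau|<1$, the residue theorem shows that it is $t+2\pi ik/G'(\tau)$ for some integer $k$. This has modulus at least $t$, since $|2\pi/G'(\tau)|=2t$.

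**Step 3: the semigroup is elliptic.** Suppose $|\tau|=1$. Then
$$
D(z)=\frac{1-|z|^2}{|1-\bar\tau z|^2\,|p(z)|}.
$$
The logarithms of $1-|z|^2$, $|1-\bar\tau z|$ and $|p(z)|$ all have gradient of length at most $2/(1-|z|^2)$. For $p$, this follows from the Schwarz–Pick inequality $(1-|z|^2)|p'|\le2\operatorname{Re}p$. So these logarithms are $2$-Lipschitz with respect to $\delta$, and $\log D$ is $8$-Lipschitz.

In particular $|p(r\tau)|\le\frac{1+r}{1-r}|p(0)|$, that is, $D(r\tau)\ge1/|p(0)|$. By (6), $\Delta(r\tau)\to0$ as $r\to1$. Now (7) gives
$$
t\le\eta(r\tau)\,e^{8\Delta(r\tau)}\to0,
$$
a contradiction. Hence $|\tau|<1$.

**Step 4: the logarithm.** Put $U(z)=D(z)\,\delta(\tau,z)$. Since $\delta(\tau,z)=\frac12\log\frac1{1-|z|^2}+O(1)$, it remains to show that $U(z)\to0$ as $|z|\to1$.

The function $U$ extends continuously to $\tau$, because $\tau$ is a simple zero of $G$. Let $U^*(z)$ be the maximum of $U$ on the closed hyperbolic disc with centre $\tau$ and radius $R=\delta(\tau,z)$. We claim that
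$$
U(z)\le2\eta(z)\Big(1+\frac{U^*(z)}t\Big)\qquad(z\ne\tau). \tag{8}
$$

If $\Delta(z)\ge R/2$, then $U(z)\le2\eta(z)$ and (8) holds.

If $\Delta(z)<R/2$, then every $\zeta\in\Gamma_z$ satisfies $R/2\le\delta(\tau,\zeta)\le R$. The lower bound is the triangle inequality. The upper bound holds because $\delta(\tau,\varphi_t(z))\le R$ by Schwarz–Pick, and hyperbolic discs are geodesically convex. Thus $\tau\notin\Gamma_z$, and $D\le2U^*(z)/R$ on $\Gamma_z$. By (7), $tR\le2\Delta(z)U^*(z)$. Multiplying by $D(z)/t$ proves (8).

Suppose $U$ were unbounded. Maximizing it over larger and larger hyperbolic discs about $\tau$ would give points $z_n$ with $U(z_n)=U^*(z_n)\to\infty$, and necessarily $|z_n|\to1$. Then (8) and (6) would give
$$
1\le2\eta(z_n)\Big(\frac1{U(z_n)}+\frac1t\Big)\to0,
$$
which is impossible. So $U$ is bounded, and (8) and (6) show that $U(z)\to0$ as $|z|\to1$. This is (c), and Theorems 2 and 1 are proved. ∎

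## Appendix: the inclusion (2)

This inclusion is known [3, 4] and is quoted in [5]. We include a proof for completeness. As in [1], we deduce it from Gumenyuk's theorem [8] that $\varphi_t(z)\to z$ uniformly on $\mathbb D$. The classical Noshiro–Warschawski argument gives that theorem quickly, though with a worse rate than the $O(\sqrt t)$ of [7].

Let $q=1/p$. If $\operatorname{Re}q(0)=0$, then $p$ is constant, $G$ is bounded, and uniform convergence is clear. Otherwise Harnack's inequality gives $\operatorname{Re}q(z)\ge c(1-|z|^2)$ with $c>0$. Let $Q$ be a primitive of $q$, and let $w=\varphi_t(z)$. We have
$$
|\partial_sQ(\varphi_s(z))|=|(qG)(\varphi_s(z))|\le4,\qquad 1-|z+\theta(w-z)|^2\ge\theta(1-\theta)|w-z|^2\quad(0\le\theta\le1).
$$
Therefore
$$
4t\ge|Q(w)-Q(z)|\ge|w-z|\int_0^1\operatorname{Re}q\big(z+\theta(w-z)\big)\,d\theta\ge\frac c6|w-z|^3 .
$$
This proves uniform convergence. By (3), every polynomial then lies in $[\varphi_t,X]$.

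By Schwarz–Pick, composition with $\varphi_t$ does not increase the Bloch seminorm. Since $\varphi_t$ is injective, Schwarz–Pick and a change of variables also give $I_a((f\circ\varphi_t)')\le I_{\varphi_t(a)}(f')$. The points $\varphi_t(0)$, $0\le t\le1$, stay in a compact subset of $\mathbb D$. So the operators $f\mapsto f\circ\varphi_t$, $0\le t\le1$, are uniformly bounded on $X$. Hence $[\varphi_t,X]$ is closed, and it contains $X_0$. ∎

## References

1. A. Anderson, M. Jovovic, W. Smith, *Composition semigroups on BMOA and $H^\infty$*, J. Math. Anal. Appl. 449 (2017), 843–852; arXiv:2606.28647.
2. E. Berkson, H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. 25 (1978), 101–115.
3. O. Blasco, M. D. Contreras, S. Díaz-Madrigal, J. Martínez, A. G. Siskakis, *Semigroups of composition operators in BMOA and the extension of a theorem of Sarason*, Integral Equations Operator Theory 61 (2008), 45–62.
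4. O. Blasco, M. D. Contreras, S. Díaz-Madrigal, J. Martínez, M. Papadimitrakis, A. G. Siskakis, *Semigroups of composition operators and integral operators in spaces of analytic functions*, Ann. Acad. Sci. Fenn. Math. 38 (2013), 67–89.
5. N. Chalmoukis, V. Daskalogiannis, *Holomorphic semigroups and Sarason's characterization of vanishing mean oscillation*, Rev. Mat. Iberoam. 39 (2023), 321–340; arXiv:2106.01294.
6. N. Chalmoukis, Á. M. Moreno, *Maximal subspaces of strong continuity for composition semigroups*, arXiv:2603.01996 (2026).
7. M. D. Contreras, C. Gómez-Cabello, L. Rodríguez-Piazza, *On the uniform convergence of continuous semigroups*, arXiv:2304.12759 (2023).
8. P. Gumenyuk, *Angular and unrestricted limits of one-parameter semigroups in the unit disk*, J. Math. Anal. Appl. 417 (2014), 200–224.
9. S. Saks, *On some functionals*, Trans. Amer. Math. Soc. 35 (1933), 549–556; addition, ibid., 965–970.
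10. D. Sarason, *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. 207 (1975), 391–405.
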